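\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\BMOA}{\mathrm{BMOA}}

\begin{document}

\title[Integral operators on $H^\infty$ and a triple logarithm]{Integral operators on $H^\infty$: no integral condition describes the symbols, and the gap is a triple logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which conditions on an arbitrary symbol $g$ can describe the boundedness of $T_g(f)(z)=\int_0^zf(\z)g'(\z)\,d\z$ on $H^\infty$. We prove that no condition of the form $\sup_{|z|<1}\int|\sum_m\widehat g(m)\varphi_m(x)z^m|^q\,d\mu(x)<\infty$, with $1\le q<\infty$, does so, whatever $\mu$ and $\varphi_m$ are. The same holds for compactness, and with $L^q$ replaced by any Banach lattice of finite concavity. In fact, the problem is equivalent to that of embedding the Cauchy transforms into the space in which the condition is formulated. We also find a sufficient and a necessary condition on the Maclaurin coefficients of $g$ which differ only by a triple logarithmic weight, and show that this weight is optimal. For polynomials of degree $N$, the sufficient condition gives $\|T_g\|$ up to a factor $\log\log\log N$, and no condition of the above form does better.
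\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\D$ is the open unit disc, $\T$ is its boundary, and $\H(\D)$ is the space of analytic functions $f(z)=\sum_m\widehat f(m)z^m$ on $\D$. A symbol $g\in\H(\D)$ defines the operator
$$
T_g(f)(z)=\int_0^zf(\z)g'(\z)\,d\z,\quad z\in\D.
$$
On the Hardy and the standard Bergman spaces, $T_g$ is bounded precisely when $g$ belongs to $\BMOA$ and to the Bloch space, respectively \cite{AC,AS,Pom}. The space $H^\infty$ has resisted such a treatment. Anderson, Jovovic and Smith \cite[Problem~4.1]{AJS} asked for a function theoretic description of the symbols for which $T_g$ is bounded on $H^\infty$. Their candidate was the sufficient condition
\begin{equation}\label{BRV}
\sup_{\z\in\T}\int_0^1|g'(r\z)|\,dr<\infty.
\end{equation}
Smith, Stolyarov and Volberg \cite{SSV} proved that \eqref{BRV} is necessary for univalent $g$. Their paper also contains an example, due to Ivanisvili, Logunov, Nazarov and Stolyarov, which shows that it is not necessary in general.

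For arbitrary symbols, Contreras, Pel\'aez, Pommerenke and R\"atty\"a \cite[Theorem~2.5(ii)]{CPPR} showed that $T_g$ is bounded on $H^\infty$ if and only if the functions
$$
w\mapsto\int_0^z\frac{g'(\z)}{1-w\z}\,d\z,\quad z\in\D,
$$
form a bounded set in the space $\K$ of Cauchy transforms of measures on $\T$. The norm of $\K$ is an infimum over representing measures, so this criterion is hard to verify. The difficulty of such dual criteria led Pel\'aez, R\"atty\"a and Wu \cite{PRW,PRW2} to seek explicit conditions for symbols with non-negative Maclaurin coefficients. They proved, for instance, that for such $g\in H^\infty$ and $1<p<\infty$ the operator $T_g:H^p\to H^\infty$ is bounded if and only if
\begin{equation}\label{PRWcond}
\sum_{k=0}^\infty(k+1)^{p'-2}\left(\sum_{m=1}^\infty\frac{m\widehat g(m)}{m+k}\right)^{p'}<\infty,\qquad\frac1p+\frac1{p'}=1.
\end{equation}

The purpose of this paper is to decide whether an explicit condition of this nature exists for $H^\infty$ and arbitrary symbols. We show that it does not, and we determine how close one can get.

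To make the question precise, let $E$ be a non-zero complex Banach space. An \emph{$E$-valued test} is an analytic function $\Phi:\D\to E$ with $\Phi(0)=0$. For $g\in\H(\D)$, put
\begin{equation}\label{test}
(g*\Phi)(z)=\sum_{m=1}^\infty\widehat g(m)\widehat\Phi(m)z^m,\qquad\|g\|_\Phi=\sup_{z\in\D}\|(g*\Phi)(z)\|_E.
\end{equation}
Thus one applies a fixed linear operation to the functions $g_z(w)=g(zw)$ and asks for a uniform bound in $E$. The operation may be a derivative, a difference quotient, an integral transform or a transformation of the coefficients.

Condition \eqref{BRV} is the test with $E=L^1(0,1)$ and $\widehat\Phi(m)=mr^{m-1}$. For non-negative coefficients, \eqref{PRWcond} is a test with values in a weighted $\ell^{p'}$-space. The criteria of \cite[Section~2]{CPPR} for $T_g$ to map $H^p$, $\BMOA$ or the Bloch space into $H^\infty$ can be rewritten as tests with values in $L^{p'}$, $L^1$ and $L^1$, respectively.

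Some restriction on $E$ is needed, because the definition of the operator norm is itself a test with values in $\ell^\infty$. For $1\le s<\infty$, we say that $E$ has \emph{Hardy type $s$} if there is a constant $C>0$ such that
\begin{equation}\label{Hardytype}
\left(\sum_{k\ge0}\frac{\|\widehat F(k)\|_E^s}{k+1}\right)^{\frac1s}\le\frac C{2\pi}\int_0^{2\pi}\|F(e^{i\theta})\|_E\,d\theta
\end{equation}
for all polynomials $F$ with coefficients in $E$. The case $s=1$ was studied by Bourgain \cite{Bou} and by Blasco and Pe\l czy\'nski \cite{BP}. Every $L^q(\mu)$ with $1\le q<\infty$ has Hardy type $1$, and every $q$-concave Banach lattice has Hardy type $q$; see Lemma~\ref{le:type}. This covers the mixed norm, tent and Lorentz spaces which are Banach spaces with finite exponents. Our first result says that none of these spaces can serve. We write $\A$ for the disc algebra.

\begin{theorem}\label{th:no}
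Let $E$ have Hardy type $s$ for some $1\le s<\infty$, and let $\Phi$ be an $E$-valued test. Then both of the following statements are false:
\begin{itemize}
\item[\rm(i)] for every $g\in\A$, the operator $T_g$ is bounded on $H^\infty$ if and only if $\|g\|_\Phi<\infty$;
\item[\rm(ii)] for every $g\in\A$, the operator $T_g$ is compact on $H^\infty$ if and only if $g*\Phi$ extends continuously to $\overline\D$.
\end{itemize}
\end{theorem}

The counterexample of \cite{SSV} corresponds to one particular $\Phi$. Theorem~\ref{th:no} shows that \eqref{BRV} cannot be repaired by changing the kernel, the measure or the exponent. Nor does it help to impose finitely many conditions at once, since they form a single test with values in a direct sum.

The obstruction can be identified exactly. Let $\K_n$ be the space of polynomials $P(w)=\sum_{k=1}^na_kw^k$ with the norm inherited from $\K$, that is,
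$$
\|P\|_\K=\sup\left\{\left|\sum_{k=1}^na_k\widehat f(k)\right|:\|f\|_{H^\infty}\le1\right\}.
$$
Let $\ell^1(E)$ be the space of absolutely summable sequences in $E$.

\begin{theorem}\label{th:equiv}
For every Banach space $E$, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] there is an $\ell^1(E)$-valued test $\Phi$ such that, for every $g\in\H(\D)$, the operator $T_g$ is bounded on $H^\infty$ if and only if $\|g\|_\Phi<\infty$;
\item[\rm(ii)] there are $D\ge1$ and linear maps $U_n:\K_n\to\ell^1(E)$ such that $\|P\|_\K\le\|U_nP\|\le D\|P\|_\K$ for all $n\in\N$ and $P\in\K_n$.
\end{itemize}
\end{theorem}

In this sense the Cauchy transforms cannot be removed from the criterion of \cite{CPPR}: any exact test contains a formula for their norm. A Banach lattice is either $q$-concave for some $q<\infty$ or contains the spaces $\ell^\infty_n$ uniformly \cite[Section~1.f]{LT}. In the latter case it contains all finite-dimensional spaces uniformly. Hence, for lattices, (i) holds only in this tautological situation. Theorems~\ref{th:no} and~\ref{th:equiv} concern conditions of the form \eqref{test}. They do not exclude descriptions that involve further suprema, or infima over auxiliary objects.

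The next result shows that an explicit condition nevertheless comes very close. It is built from the inner sums in \eqref{PRWcond}. Put
$$
B_{g,z}(\theta)=\sum_{k\in\Z}\left(\sum_{m=1}^\infty\frac{m\widehat g(m)z^m}{m+|k|}\right)e^{ik\theta},\qquad
\varrho(x)=\log\log\log(10^7+x).
$$
The series converges in $L^2(-\pi,\pi)$ for each $z\in\D$, and $\varrho\ge1$ on $[0,\infty)$. From now on $\|T_g\|\in[0,\infty]$ is the norm of $T_g$ on $H^\infty$.

\begin{theorem}\label{th:weight}
For all $g\in\H(\D)$,
\begin{equation}\label{twosided}
\sup_{z\in\D}\int_{-\pi}^\pi\frac{|B_{g,z}(\theta)|}{\varrho(1/|\theta|)}\,d\theta\lesssim\|T_g\|\le\sup_{z\in\D}\frac1{2\pi}\int_{-\pi}^\pi|B_{g,z}(\theta)|\,d\theta.
\end{equation}
Moreover, the weight is optimal. If $v:(0,\pi]\to(0,\infty)$ is non-decreasing and $\sup_{z\in\D}\int_{-\pi}^\pi|B_{g,z}(\theta)|v(|\theta|)\,d\theta<\infty$ whenever $\|T_g\|<\infty$, then $v(\theta)\lesssim1/\varrho(1/\theta)$.
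\end{theorem}

The right side of \eqref{twosided} is $\|g\|_\Pi$ for an $L^1$-valued test $\Pi$, which we call the \emph{Poisson test}. No other $L^q$-valued test is more accurate. To state this, let $d_N(\Phi)$ be the infimum of all $D$ for which there is a $c>0$ such that
$$
c\|T_g\|\le\|g\|_\Phi\le cD\|T_g\|
$$
for all polynomials $g$ of degree at most $N$. We put $d_N(\Phi)=\infty$ if there is no such $D$.

\begin{theorem}\label{th:dist}
The following assertions hold for all $N\in\N$:
\begin{itemize}
\item[\rm(i)] if $E$ has Hardy type $s$, then $d_N(\Phi)\gtrsim\varrho(N)^{1/s}$ for every $E$-valued test $\Phi$, with a constant depending only on $E$ and $s$;
\item[\rm(ii)] $d_N(\Pi)\asymp\varrho(N)$.
\end{itemize}
In particular, if $1\le q<\infty$, then every $L^q$-valued test satisfies $d_N(\Phi)\gtrsim d_N(\Pi)$.
\end{theorem}

The method also applies to the classical problem of describing the multipliers of $\K$, that is, the functions $g$ with $g\K\subset\K$; see \cite[Chapter~6]{CMR}.

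\begin{theorem}\label{th:mult}
Let $E$ have Hardy type $s$ for some $1\le s<\infty$. There is no $E$-valued test $\Phi$ such that a function $g\in\A$ is a multiplier of $\K$ if and only if $\|g\|_\Phi<\infty$.
\end{theorem}

The proofs rest on symbols which reproduce a given $P\in\K_n$ over a long range of scales at one boundary point. They are constructed in Section~\ref{Sec:symbols}. A test is free to detect different polynomials $P$ from different boundary points, and this is the main difficulty. It is overcome in Section~\ref{Sec:embed}, where we show that at most scales these points can be either merged or treated independently. Theorems~\ref{th:no}, \ref{th:equiv} and \ref{th:dist}(i) are proved there. Section~\ref{Sec:Poisson} deals with the Poisson test and Section~\ref{Sec:mult} with multipliers.

Several ingredients are borrowed. Symbols that oscillate in the variable $\log(1-z)$ appear in the counterexample of \cite{SSV}. That paper also uses analytic partitions of unity in a strip, and approximation along a radius. That the dual of $\A$ does not embed into $L^1$ goes back to Pe\l czy\'nski \cite{Pel}, and the use of Hardy's inequality to detect this is in the spirit of \cite{BP}.

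We write $a\lesssim b$ when $a\le Cb$ with a constant $C>0$ that does not depend on the variables involved, and $a\asymp b$ when also $b\lesssim a$. The symbol $\H(\overline\D)$ stands for the functions analytic in a neighbourhood of $\overline\D$. Finally, $S_Ng$ is the Maclaurin polynomial of $g$ of degree $N$, and $\sigma_nf=\sum_{k=0}^n(1-\frac k{n+1})\widehat f(k)z^k$ is the Fej\'er mean of $f$.

\section{Operator norms and Hardy type}\label{Sec:prelim}

It is convenient to write $\|g\|_T=\|T_g\|$. This seminorm vanishes on constants and is lower semicontinuous under locally uniform convergence. By choosing $f\equiv1$, and by integrating along radii, we obtain
\begin{equation}\label{basic}
\|g-g(0)\|_{H^\infty}\le\|g\|_T\le\int_0^1\max_{|z|=r}|g'(z)|\,dr\le\sum_{m=1}^\infty|\widehat g(m)|.
\end{equation}
A change of variable gives
\begin{equation}\label{rot}
T_{g_\z}(f)(z)=T_g(f_{\overline\z})(\z z),\quad\z\in\T,
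\end{equation}
so $\|\cdot\|_T$ is rotation invariant. For $g\in\H(\overline\D)$, define a functional on $H^\infty$ by
$$
\Lambda_g(f)=\int_0^1f(r)g'(r)\,dr.
$$
Clearly $\|\Lambda_g\|\le\|g\|_T$.

\begin{lemma}\label{le:norm}
If $g\in\H(\D)$, then $\|g\|_T=\sup_{z\in\D}\|g_z\|_T=\sup_{z\in\D}\|\Lambda_{g_z}\|$.
\end{lemma}

\begin{proof}
For $z\in\D$, the function $g_z$ is a Poisson average of the rotations $g_\z$, so $\|g_z\|_T\le\|g\|_T$. The first identity now follows from the lower semicontinuity. If $0<r<1$ and $f\in H^\infty$, then $T_{g_r}(f)\in\A$ and $T_{g_r}(f)(\z)=\Lambda_{g_{r\z}}(f_\z)$ for $\z\in\T$. The maximum principle gives the second identity.
\end{proof}

We will also work in the strip $S=\{t\in\C:|\operatorname{Im}t|<\pi/2\}$, which $t\mapsto\tanh(t/2)$ maps conformally onto $\D$. For $g\in\H(\overline\D)$, let $h_g(t)=\frac d{dt}g(\tanh\frac t2)$ for $t\ge0$, and $h_g(t)=0$ for $t<0$. Then $h_g$ is integrable, and
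\begin{equation}\label{strip}
\|\Lambda_g\|=\sup_{\|F\|_{H^\infty(S)}\le1}\left|\int_\RR Fh_g\,dt\right|,\qquad\|h_g\|_{L^\infty}\le\|g-g(0)\|_{H^\infty},
\end{equation}
the inequality being a consequence of the Schwarz--Pick lemma.

The next lemma is essentially known \cite{BP,Bou}, and we prove it for completeness. We use two scalar inequalities for $\varphi\in H^1$. The first is Hardy's inequality $\sum_k|\widehat\varphi(k)|/(k+1)\le\pi\|\varphi\|_{H^1}$. The second is the Hardy--Littlewood inequality \cite[Theorem~5.11]{D}
\begin{equation}\label{HL}
\int_0^1M_p(r,\varphi)(1-r)^{-\frac1p}\,dr\le C(p)\|\varphi\|_{H^1},\quad1<p<\infty,
\end{equation}
where $M_p(r,\varphi)$ is the $L^p$-mean of $\varphi$ on the circle of radius $r$.

\begin{lemma}\label{le:type}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] if $E$ has Hardy type $s$, then so do $\ell^1(E)$ and $L^1(\mu;E)$;
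\item[\rm(ii)] a $q$-concave Banach lattice, $1\le q<\infty$, has Hardy type $q$;
\item[\rm(iii)] $L^q(\mu)$ has Hardy type $1$ for $1\le q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Minkowski's inequality and Fubini's theorem.

For a scalar polynomial $F$, Hardy's inequality and the bound $|\widehat F(k)|\le\|F\|_{H^1}$ give
$$
\left(\sum_k\frac{|\widehat F(k)|^q}{k+1}\right)^{\frac1q}\le\frac12\int_0^{2\pi}|F(e^{i\theta})|\,d\theta.
$$
This holds pointwise in a function lattice, and in a general lattice by the functional calculus \cite[Section~1.d]{LT}. Take norms on both sides. The $q$-concavity on the left and the triangle inequality on the right yield (ii).

The case $q=1$ of (iii) follows from (i). Let $1<q<\infty$ and $p=\min\{q,q'\}$, and let $F\ne0$ be an $L^q$-valued polynomial. Let $\varphi$ be the outer function with $|\varphi|=\|F\|_{L^q}$ on $\T$. Since $\log\|F\|_{L^q}$ is subharmonic, $\|F\|_{L^q}\le|\varphi|$ in $\D$. As $p\le q\le p'$, the inequalities of Hausdorff--Young and Minkowski give
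$$
\left(\sum_k\|\widehat F(k)\|_{L^q}^{p'}r^{kp'}\right)^{\frac1{p'}}\le M_p(r,\varphi).
$$
By H\"older's inequality, $\sum_k\|\widehat F(k)\|_{L^q}r^{2k}\le M_p(r,\varphi)(1-r)^{-1/p}$. Integrate over $(0,1)$ and apply \eqref{HL}.
\end{proof}

\begin{lemma}\label{le:Kn}
Let $E$ have Hardy type $s$, and let $n\ge2$. If a linear map $U:\K_n\to\ell^1(E)$ satisfies $\|P\|_\K\le\|UP\|\le D\|P\|_\K$, then $D\gtrsim(\log n)^{1/s}$.
\end{lemma}

\begin{proof}
For $\xi\in\T$, let $P_\xi(w)=\sum_{k=1}^n(1-\frac k{n+1})\xi^kw^k$. This polynomial induces the functional $f\mapsto\sigma_nf(\xi)-f(0)$, so $\|P_\xi\|_\K\le2$. Each monomial $w^k$ has norm one. By Lemma~\ref{le:type}(i) we may apply \eqref{Hardytype} to $\xi\mapsto UP_\xi$, and obtain
$$
\log n\lesssim\sum_{k=1}^n\left(1-\frac k{n+1}\right)^s\frac1{k+1}\lesssim D^s.\qedhere
$$
\end{proof}

The last lemma of this section turns a description of the symbols into a norm estimate.

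\begin{lemma}\label{le:graph}
Let $E$ be a Banach space, and let $\Phi$ be an $E$-valued test which satisfies statement {\rm(i)} or {\rm(ii)} of Theorem~\ref{th:no}. Then there is an $\ell^1(E)$-valued test $\widetilde\Phi$ with $\sup_Nd_N(\widetilde\Phi)<\infty$.
\end{lemma}

\begin{proof}
Consider functions $g\in\A$ with $g(0)=0$. Those with $\|g\|_T<\infty$ form a Banach space under $\|\cdot\|_T$. Those with $\|g\|_\Phi<\infty$ form a Banach space under $\|\cdot\|_\Phi+\|\cdot\|_{H^\infty}$. Both spaces embed continuously into $\A$. The two conditions in (ii) define closed subspaces of them, and these subspaces contain the polynomials vanishing at the origin.

In either case the closed graph theorem gives $\|g\|_T\asymp\|g\|_\Phi+\|g-g(0)\|_{H^\infty}$ for all polynomials $g$. We may therefore take $\widetilde\Phi(z)=(\Phi(z),\frac z{1-z}u,0,0,\ldots)$, where $u$ is a unit vector of $E$.
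\end{proof}

\section{Oscillating symbols}\label{Sec:symbols}

In this section we fix $n\ge2$ and $0<\delta<\e\le1/n$, and put $A=e^{5n}$. For $P(w)=\sum_{k=1}^na_kw^k$ define
$$
\Psi(\tau)=\Psi^P(\tau)=\sum_{k=1}^n\frac{a_ke^{k\pi/2}}{ik}\tau^{ik},\quad\operatorname{Re}\tau>0.
$$
We assume that $\|P\|_\K\le1$, so that $|a_k|\le1$. Since $|\tau^{ik}|\le e^{k\pi/2}$, we have
\begin{equation}\label{Psi}
e^t\Psi'(e^t)=P(e^{it+\pi/2}),\qquad|\Psi'(\tau)|\le\frac A{|\tau|},\qquad|\Psi''(\tau)|\le\frac A{|\tau|^2}.
\end{equation}
For $\delta\le x\le\e$ and $f\in H^\infty$, let
$$
I_x(f)=\int_x^\e f(1-y)\Psi'(y)\,dy=\int_{\log x}^{\log\e}f(1-e^t)P(e^{it+\pi/2})\,dt.
$$
The integrand may be exponentially large in $n$. The next lemma shows that, on long intervals, it is the norm of $P$ in $\K$ that determines the size of the functional.

\begin{lemma}\label{le:I}
If $\delta\le x\le\e$, then $\|I_x\|\le10\log(\e/\delta)+4A$. If $\log(\e/\delta)\in2\pi\N$, then $\|I_\delta\|\ge\|P\|_\K\log(\e/\delta)$.
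\end{lemma}

\begin{proof}
Put $a_0=0$ and $a_k=0$ for $k>n$. By the Hahn--Banach theorem there is a measure on $\T$, of total variation at most one, whose Fourier coefficients equal $a_k$ for all $k\ge0$. Its convolution with the de la Vall\'ee Poussin kernel of order $n$ is a function
$$
u(w)=P(w)+\sum_{k=1}^{2n}u_kw^{-k},\qquad|u_k|\le1,\qquad\frac1{2\pi}\int_0^{2\pi}|u(e^{i\theta})|\,d\theta\le3.
$$
For real $t$ we have $|u(e^{it+\pi/2})-P(e^{it+\pi/2})|\le\sum_{k\ge1}e^{-k\pi/2}<1$. Let $\|f\|_{H^\infty}\le1$. Replacing $P$ by $u$ then changes $I_x(f)$ by at most $\log(\e/\delta)$.

Consider the rectangle $\log x\le\operatorname{Re}t\le\log\e$, $0\le\operatorname{Im}t\le\frac\pi2-\frac1n$. On it $|e^t|\le\frac1n<2\cos(\operatorname{Im}t)$, and so $1-e^t\in\D$. By Cauchy's theorem we may integrate $f(1-e^t)u(e^{it+\pi/2})$ along the other three sides instead of the bottom one.

The integrand is bounded by $A$ on the rectangle, so the vertical sides contribute at most $\pi A$. On the top side $|e^{it+\pi/2}|=e^{1/n}$. The function $w^{-n}u(w)$ is analytic outside $\D$, infinity included. Hence the mean of $|u|$ on the circle of radius $e^{1/n}$ is at most $3e<9$, and the top side contributes at most $9(\log(\e/\delta)+2\pi)$. Adding these bounds gives the first assertion.

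For the second, let $\|f_0\|_{H^\infty}\le1$ and $f(z)=f_0(e^{-\pi/2}(1-z)^{-i})$. Since $|(1-z)^{-i}|<e^{\pi/2}$ in $\D$, we have $\|f\|_{H^\infty}\le1$. The integral runs over whole periods, so
$$
I_\delta(f)=\int_{\log\delta}^{\log\e}f_0(e^{-it-\pi/2})P(e^{it+\pi/2})\,dt=\log\frac\e\delta\,\sum_{k=1}^na_k\widehat{f_0}(k).
$$
Take the supremum over $f_0$.
\end{proof}

We can now introduce the symbols
\begin{equation}\label{symbol}
g^P_{\delta,\e}(z)=\Psi^P(1-z+\e)-\Psi^P(1-z+\delta).
\end{equation}
They belong to $\H(\overline\D)$ and depend linearly on $P$. They are also additive: $g^P_{\delta,\gamma}+g^P_{\gamma,\e}=g^P_{\delta,\e}$ for $\delta<\gamma<\e$.

\begin{lemma}\label{le:symbols}
There is an absolute constant $C_0\ge1$ such that $g=g^P_{\delta,\e}$ has the following properties whenever $\|P\|_\K\le1$:
\begin{itemize}
\item[\rm(i)] if $Z\subset\T$ is a non-empty set whose points are at mutual distance at least $2\e$, and $\kappa_\eta\in\{-1,1\}$, then
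$$
\Big\|\sum_{\eta\in Z}\kappa_\eta g_\eta\Big\|_T\le10\log\frac\e\delta+C_0A\,\#Z;
$$
\item[\rm(ii)] if $\log(\e/\delta)\in2\pi\N$, then $\|g\|_T\ge\|P\|_\K\log(\e/\delta)-C_0A$;
\item[\rm(iii)] if $\eta,\eta'\in\T$ and $|\eta-\eta'|\le\delta/\log(1/\delta)$, then $\|g_\eta-g_{\eta'}\|_T\le C_0A$;
\item[\rm(iv)] if $N\ge\delta^{-2}$, then $\|g-S_Ng\|_T\le C_0A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x(z)$ be the point of $[\delta,\e]$ nearest to $|1-z|$. We claim that
\begin{equation}\label{key}
|T_g(f)(z)-I_{x(z)}(f)|\le9A,\quad z\in\D,\quad\|f\|_{H^\infty}\le1.
\end{equation}
Write $\tau=1-z$, so that $g'(z)=\Psi'(\tau+\delta)-\Psi'(\tau+\e)$. Since $|\tau+y|\ge\max\{|\tau|,y\}$ for $y\ge0$, \eqref{Psi} gives
$$
|g'(z)|\le\frac{A\e}{|\tau|^2},\qquad|g'(z)|\le\frac{2A}{\max\{|\tau|,\delta\}},\qquad|g'(z)-\Psi'(\tau)|\le\frac{A\delta}{|\tau|^2}+\frac A\e.
$$
In the variable $\tau$, integrate along the real axis from $1$ to $|1-z|$, and then along a circle centred at the origin to $1-z$. This path stays in the disc $|\tau-1|<1$. The circular arc contributes at most $\pi A$, by the second estimate. The part of the real segment in $[\e,2)$ contributes at most $A$, by the first, and the part in $(0,\delta]$ at most $2A$, by the second. The part in $[\delta,\e]$ differs from $I_{x(z)}(f)$ by at most $2A$, by the third. This proves \eqref{key}.

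For each $z\in\D$, at most one $\eta\in Z$ satisfies $|1-\eta z|<\e$. For all the others $I_{x(\eta z)}=I_\e=0$. Hence (i) follows from \eqref{rot}, \eqref{key} and Lemma~\ref{le:I}. Part (ii) follows from \eqref{key} with $z=1-\delta$ and the same lemma.

To prove (iii), put $G(z)=zg'(z)$. By \eqref{basic} and \eqref{Psi},
$$
\|G\|_T\le\int_0^1\left(\frac{2A}{1-r+\delta}+\frac{2A}{(1-r+\delta)^2}\right)dr\le\frac{4A}\delta.
$$
Since $\frac d{d\theta}g(e^{i\theta}z)=iG(e^{i\theta}z)$, we get $\|g_\eta-g_{\eta'}\|_T\le2\pi A|\eta-\eta'|/\delta$, which gives (iii).

Finally, $|g'|\le4A/\delta$ on the circle $|z|=1+\delta/2$. Therefore \eqref{basic} and Cauchy's estimates yield
$$
\|g-S_Ng\|_T\le\sum_{m>N}\frac{4A}{\delta m}\left(1+\frac\delta2\right)^{1-m}\le\frac{12A}{\delta^2N},
$$
and (iv) follows.
\end{proof}

\section{Tests and embeddings of Cauchy transforms}\label{Sec:embed}

The following proposition is the core of the paper. It extracts from an arbitrary test an embedding of $\K_n$ of comparable quality.

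\begin{proposition}\label{pr:transfer}
There is an absolute constant $C_1$ with the following property. Let $n\ge2$ and $N\ge\exp(n^{C_1n})$, let $E$ be a Banach space, and let $\Phi$ be an $E$-valued test such that
\begin{equation}\label{hyp}
\|g\|_T\le\|g\|_\Phi\le D\|g\|_T
\end{equation}
for all polynomials $g$ of degree at most $N$. Then there is a linear map $U:\K_n\to\ell^1(E)$ such that
$$
\|P\|_\K\le\|UP\|\le132D\|P\|_\K,\quad P\in\K_n.
$$
\end{proposition}

\begin{proof}
We have $\|P\|_\K\le\sum_k|a_k|\le n\|P\|_\K$, so the assertion is trivial if $D>n$. Assume that $D\le n$. For polynomials $g$ of degree at most $N$, put $L(g)=(g*\Phi)(1)$. By the maximum principle and \eqref{hyp},
\begin{equation}\label{L}
\|L(g)\|_E\le D\|g\|_T,\qquad\max_{\z\in\T}\|L(g_\z)\|_E=\|g\|_\Phi\ge\|g\|_T.
\end{equation}

\emph{Step 1. Choice of the scales.} Let $\mathcal N$ be a $\frac1{100n}$-net in the unit sphere of $\K_n$ with $M\le(201n)^{2n}$ elements. Put $J=88nM^2$. Let $R$ be the least multiple of $2\pi$ with $R\ge100C_0JA$, and let $\delta_j=e^{-jR}$. If $C_1$ is large enough, then $2(J+1)R\le n^{C_1n}$, and thus $N\ge\delta_{J+1}^{-2}$. Further, $\delta_1\le1/n$. Since $e^R\ge R^2\ge(J+1)R$, we also have $\delta_{j+2}\le\delta_{j+1}/\log(1/\delta_{j+1})$ for $j\le J$.

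Define the polynomials
$$
b^{P,j}=\frac1R\,S_N\big(g^P_{\delta_{j+1},\delta_j}\big),\quad j=1,\ldots,J.
$$
They depend linearly on $P$. The operator $S_N$ commutes with rotations. Hence Lemma~\ref{le:symbols} gives the following estimates for $\|P\|_\K=1$.

If $Z\subset\T$ has at most $M$ points, at mutual distance at least $2\delta_j$, then by (i) and (iv)
\begin{equation}\label{b1}
\Big\|\sum_{\eta\in Z}\kappa_\eta b^{P,j}_\eta\Big\|_T\le10+\frac{2C_0AM}R\le11
\end{equation}
for all signs $\kappa_\eta$. If $\eta,\eta'\in\T$ and $|\eta-\eta'|\le\delta_{j+2}$, then by (iii) and (iv)
\begin{equation}\label{b2}
\|b^{P,j}_\eta-b^{P,j}_{\eta'}\|_T\le\frac{3C_0A}R\le\frac3{100n}.
\end{equation}
Finally, $\sum_jb^{P,j}=R^{-1}S_N(g^P_{\delta_{J+1},\delta_1})$ by additivity, so by (ii) and (iv)
\begin{equation}\label{b3}
\Big\|\sum_{j=1}^Jb^{P,j}\Big\|_T\ge J-\frac{2C_0A}R\ge\frac J2.
\end{equation}

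\emph{Step 2. Most scales are good.} By \eqref{L}, \eqref{b3} and the triangle inequality, for each $P\in\mathcal N$ there is a point $\z_P\in\T$ such that
$$
\sum_{j=1}^J\|L(b^{P,j}_{\z_P})\|_E\ge\frac J2.
$$
Call $j\in\{1,\ldots,J\}$ \emph{good} if none of the distances $|\z_P-\z_Q|$, with $P,Q\in\mathcal N$, lies in the interval $(\delta_{j+2},2\delta_j)$. A positive number lies in at most three of these intervals. So at most $2M^2$ indices fail to be good. Each term of the sum above is at most $11D\le11n$, by \eqref{L} and \eqref{b1}. As $22nM^2=J/4$, we conclude that
\begin{equation}\label{good}
\sum_{j\text{ good}}\|L(b^{P,j}_{\z_P})\|_E\ge\frac J4,\quad P\in\mathcal N.
\end{equation}

For good $j$, let $Z_j$ be a maximal subset of $\{\z_P:P\in\mathcal N\}$ whose points are at mutual distance at least $2\delta_j$. By maximality, each $\z_P$ is at distance less than $2\delta_j$ from some $\eta(P,j)\in Z_j$. Since $j$ is good, in fact
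\begin{equation}\label{close}
|\z_P-\eta(P,j)|\le\delta_{j+2}.
\end{equation}

\emph{Step 3. The embedding.} For arbitrary $P\in\K_n$, let $U_0P$ be the finite family of vectors
$$
\frac1{J\,2^{\#Z_j}}\,L\Big(\sum_{\eta\in Z_j}\kappa_\eta b^{P,j}_\eta\Big),\qquad j\text{ good},\quad\kappa\in\{-1,1\}^{Z_j}.
$$
We regard it as an element of $\ell^1(E)$. The map $U_0$ is linear. With $\mathbb E$ denoting the average over the signs,
$$
\|U_0P\|=\frac1J\sum_{j\text{ good}}\mathbb E\,\Big\|\sum_{\eta\in Z_j}\kappa_\eta L(b^{P,j}_\eta)\Big\|_E.
$$
By \eqref{L} and \eqref{b1}, $\|U_0\|\le11D\le11n$.

For any vectors $v_\eta$ and any index $\eta_0$ we have $v_{\eta_0}=\mathbb E(\kappa_{\eta_0}\sum_\eta\kappa_\eta v_\eta)$, and hence $\|v_{\eta_0}\|\le\mathbb E\|\sum_\eta\kappa_\eta v_\eta\|$. Let $P\in\mathcal N$, and apply this with $\eta_0=\eta(P,j)$. Then \eqref{close}, \eqref{b2}, \eqref{L} and \eqref{good} give
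$$
\|U_0P\|\ge\frac1J\sum_{j\text{ good}}\left(\|L(b^{P,j}_{\z_P})\|_E-\frac{3D}{100n}\right)\ge\frac14-\frac3{100}>\frac15.
$$
Since $\mathcal N$ is a $\frac1{100n}$-net, $\|U_0P\|\ge\frac15-\frac{11}{100}>\frac1{12}$ for every $P$ of norm one. Thus $U=12U_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dist}{\rm(i)}]
Since $d_N(\Phi)\ge1$, we may assume that $N$ is large and $d_N(\Phi)<\infty$. After multiplying $\Phi$ by a constant, \eqref{hyp} holds with $D=2d_N(\Phi)$. Let $n\ge2$ be the largest integer with $\exp(n^{C_1n})\le N$. Then $\log\log N<C_1(n+1)\log(n+1)$, and so $\varrho(N)\lesssim\log n$. Proposition~\ref{pr:transfer} and Lemma~\ref{le:Kn} give $D\gtrsim(\log n)^{1/s}\gtrsim\varrho(N)^{1/s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:no}]
If (i) or (ii) were true, Lemma~\ref{le:graph} would provide an $\ell^1(E)$-valued test $\widetilde\Phi$ with $\sup_Nd_N(\widetilde\Phi)<\infty$. This contradicts Theorem~\ref{th:dist}(i), because $\ell^1(E)$ has Hardy type $s$ by Lemma~\ref{le:type}(i).
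\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
The spaces $\ell^1(\ell^1(E))$ and $\ell^1(E)$ are isometric. Hence (i) implies (ii) by Lemma~\ref{le:graph} and Proposition~\ref{pr:transfer}.

Assume (ii). We split $\Lambda_g$ into local pieces and approximate each piece by a polynomial. Let
$$
\omega(t)=\frac1{1+e^{-t}}-\frac1{1+e^{1-t}},\quad t\in S.
$$
This function is analytic in $S$ and positive on $\RR$. It satisfies $|\omega(t)|\lesssim e^{-|\operatorname{Re}t|}$ and $\sum_{j\in\Z}\omega(t-j)=1$. For $g\in\H(\overline\D)$ and $j\in\Z$, define a functional on $H^\infty$ by
$$
\lambda_j(f)=\int_\RR f\Big(\tanh\frac t2\Big)\omega(t)h_g(t+j)\,dt.
$$
We claim that
\begin{equation}\label{local}
\|\Lambda_g\|\le\sum_{j\in\Z}\|\lambda_j\|\lesssim\|\Lambda_g\|.
\end{equation}
The first inequality follows from \eqref{strip} and the identity
$$
\int_\RR Fh_g\,dt=\sum_j\int_\RR F(t+j)\omega(t)h_g(t+j)\,dt.
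$$
For the second, take finitely many $f_j$ in the unit ball of $H^\infty$, and put $F(t)=\sum_jf_j(\tanh\frac{t-j}2)\omega(t-j)$. Then $\|F\|_{H^\infty(S)}\lesssim1$ and $\int_\RR Fh_g\,dt=\sum_j\lambda_j(f_j)$. Taking the supremum over the $f_j$ proves the claim.

If $\|f\|_{H^\infty}\le1$ and $-1<x<1$, then $|f(x)-\sigma_nf(x)|\le\min\{2,\frac1{n+1}\sum_kk|x|^k\}$. By dominated convergence there are integers $n_j$, independent of $g$, such that
$$
\|\lambda_j-\lambda_j\circ\sigma_{n_j}\|\le2^{-|j|}\|h_g\|_{L^\infty}.
$$
Let
$$
Q_j(g)(w)=\sum_{k=0}^{n_j}\left(1-\frac k{n_j+1}\right)\lambda_j(z^k)\,w^{k+1}\in\K_{n_j+1}.
$$
This polynomial induces the functional $f\mapsto\lambda_j\circ\sigma_{n_j}\big((f-f(0))/z\big)$. Hence $\|\lambda_j\circ\sigma_{n_j}\|\le\|Q_j(g)\|_\K\le2\|\lambda_j\|$. Together with \eqref{local} and \eqref{strip}, this gives
\begin{equation}\label{Q}
\|\Lambda_g\|-3\|g-g(0)\|_{H^\infty}\le\sum_{j\in\Z}\|Q_j(g)\|_\K\lesssim\|\Lambda_g\|.
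\end{equation}

Fix a unit vector $u\in E$. Let $L(g)\in\ell^1(E)$ consist of the vector $(g(1)-g(0))u$ and the sequences $U_{n_j+1}Q_j(g)$, $j\in\Z$, arranged in a fixed order. The map $L$ is linear on $\H(\overline\D)$, and $\|L(g)\|\lesssim\|g\|_T$ by \eqref{Q}. By \eqref{basic}, the coefficients $\widehat\Phi(m)=L(z^m)$ are bounded. They therefore define a test $\Phi$, and $(g*\Phi)(z)=L(g_z)$ for all $g\in\H(\D)$ and $z\in\D$.

Lemma~\ref{le:norm} now gives $\|g\|_\Phi\lesssim\|g\|_T$. The first coordinate of $L$ shows that $\|g-g(0)\|_{H^\infty}\le\|g\|_\Phi$. Thus \eqref{Q}, applied to $g_z$, yields $\|\Lambda_{g_z}\|\le4\|g\|_\Phi$. By Lemma~\ref{le:norm} again, $\|g\|_T\le4\|g\|_\Phi$, and (i) holds.
\end{proof}

\section{The Poisson test}\label{Sec:Poisson}

For $g\in\H(\overline\D)$, put
\begin{equation}\label{B}
B_g(\theta)=\int_0^1\frac{1-r^2}{|e^{i\theta}-r|^2}\,g'(r)\,dr.
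\end{equation}
This function is even and integrable. Its $k$th Fourier coefficient is
$$
\int_0^1r^{|k|}g'(r)\,dr=\sum_{m=1}^\infty\frac{m\widehat g(m)}{m+|k|}.
$$
Hence $B_{g,z}=B_{g_z}$, and $\Pi$ is the test with $\widehat\Pi(m)=B_{z^m}$, a unit vector in $L^1(d\theta/2\pi)$.

The lower bound in \eqref{twosided} amounts to approximating bounded harmonic functions along a diameter by bounded analytic functions. We do this by removing the poles of the Poisson kernel of the strip, a device familiar from the theory of approximation by entire functions.

\begin{lemma}\label{le:approx}
Let $\nu(y)=\log(e^e+|y|)$, and let $\varphi$ be a compactly supported measurable function on $\RR$ with $|\varphi|\le1/\log\nu$. Then there is $F\in H^\infty(S)$ such that
$$
\|F\|_{H^\infty(S)}\lesssim1,\qquad\int_\RR\left|F(t)-\int_\RR\frac{\varphi(y)}{\cosh(t-y)}\,dy\right|dt\lesssim1.
$$
\end{lemma}

\begin{proof}
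For $\alpha\ge1$, let
$$
k_\alpha(t)=\frac1{\cosh t}\left(1-\frac{\cos\alpha t}{\cosh(\alpha\pi/2)}\right).
$$
The second factor vanishes at $\pm i\pi/2$, so $k_\alpha$ is analytic and bounded in a slightly wider strip than $S$. For real $x\neq0$,
$$
\left|k_\alpha\left(x\pm\tfrac{i\pi}2\right)\right|=\frac{|1-\cos\alpha x\pm i\tanh(\alpha\pi/2)\sin\alpha x|}{|\sinh x|}\le\frac{\min\{2,\alpha|x|\}}{|\sinh x|}.
$$
Put $F(t)=\int_\RR\varphi(y)k_{\nu(y)}(t-y)\,dy$. This function is analytic and bounded on the closure of $S$, and
$$
\left|F\left(x\pm\tfrac{i\pi}2\right)\right|\le\int_\RR\frac{\min\{2,\nu(y)|x-y|\}}{|\sinh(x-y)|\log\nu(y)}\,dy.
$$
The part of this integral over $|x-y|>1$ is bounded, because $\log\nu\ge1$. If $|x-y|\le1$, then $\nu(y)\asymp\nu(x)$ and $\log\nu(y)\asymp\log\nu(x)$. The remaining part is therefore at most a constant times
$$
\frac1{\log\nu(x)}\int_0^1\min\left\{\frac1y,\nu(x)\right\}dy\lesssim1.
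$$
The maximum principle gives the first assertion.

On the real line, $|k_\alpha(t)-1/\cosh t|\le2e^{-\alpha\pi/2}/\cosh t$. So the integral in the second assertion is at most $2\pi\int_\RR(e^e+|y|)^{-\pi/2}\,dy$, which is finite.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:weight} and \ref{th:dist}{\rm(ii)}]
Let first $g\in\H(\overline\D)$. Poisson's formula gives $\Lambda_g(f)=\frac1{2\pi}\int_{-\pi}^\pi f(e^{i\theta})B_g(\theta)\,d\theta$ for $f\in H^\infty$. Together with Lemma~\ref{le:norm}, this proves the right inequality in \eqref{twosided}.

For the left one, substitute $r=\tanh(t/2)$ and $y=\log\cot(\theta/2)$, where $0<\theta<\pi$. Then $|dy|=d\theta/\sin\theta$, and
$$
\frac{(1-r^2)\sin\theta}{|e^{i\theta}-r|^2}=\frac1{\cosh(t-y)},\qquad B_g(\theta)\sin\theta=b(y):=\int_\RR\frac{h_g(t)}{\cosh(t-y)}\,dt.
$$
If $\varphi$ and $F$ are as in Lemma~\ref{le:approx}, then Fubini's theorem and \eqref{strip} give
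$$
\left|\int_\RR\varphi b\,dy\right|\lesssim\left|\int_\RR Fh_g\,dt\right|+\|h_g\|_{L^\infty}\lesssim\|g\|_T.
$$
Taking the supremum over $\varphi$, we get $\int_\RR|b|/\log\nu\,dy\lesssim\|g\|_T$.

For $0<\theta\le\pi/2$ we have $0\le y\le\log(2/\theta)$, and so $\log\nu(y)\lesssim\varrho(1/\theta)$. For $\pi/2\le\theta\le\pi$ we have $|e^{i\theta}-r|\ge1$, and so $|B_g(\theta)|\le\|g-g(0)\|_{H^\infty}$ by the Schwarz--Pick lemma. Since $B_g$ is even, it follows that
$$
\int_{-\pi}^\pi\frac{|B_g(\theta)|}{\varrho(1/|\theta|)}\,d\theta\lesssim\|g\|_T.
$$
For general $g\in\H(\D)$, apply this to $g_z$ and use Lemma~\ref{le:norm}. This completes the proof of \eqref{twosided}.

Next, let $v:(0,\pi]\to(0,\infty)$ be non-decreasing and such that
\begin{equation}\label{v}
\sup_{z\in\D}\int_{-\pi}^\pi|B_{g,z}(\theta)|v(|\theta|)\,d\theta\lesssim\|g\|_T,\quad g\in\H(\D).
\end{equation}
Let $g$ be a polynomial of degree at most $N$. By Bernstein's inequality and \eqref{basic}, the $k$th Fourier coefficient of $B_{g,z}$ is at most $N\|g\|_T/(|k|+1)$ in modulus. Hence $\|B_{g,z}\|_{L^2}\lesssim N\|g\|_T$. The Cauchy--Schwarz inequality then gives $\int_{|\theta|<N^{-2}}|B_{g,z}|\,d\theta\lesssim\|g\|_T$. On the rest of the interval we use \eqref{v}, and obtain
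$$
\|g\|_T\le\|g\|_\Pi\lesssim\left(1+\frac1{v(N^{-2})}\right)\|g\|_T\lesssim\frac{\|g\|_T}{v(N^{-2})}.
$$
Since $L^1$ has Hardy type $1$, this and Theorem~\ref{th:dist}(i) yield
\begin{equation}\label{final}
\varrho(N)\lesssim d_N(\Pi)\lesssim\frac1{v(N^{-2})},\quad N\in\N.
\end{equation}

By \eqref{twosided}, we may choose $v(\theta)=1/\varrho(1/\theta)$. As $\varrho(N^2)\asymp\varrho(N)$, Theorem~\ref{th:dist}(ii) follows. Finally, let $v$ be as in Theorem~\ref{th:weight}. The uniform boundedness principle, applied on the Banach space of symbols with $g(0)=0$ and $\|g\|_T<\infty$, gives \eqref{v}. Then \eqref{final} and the monotonicity of $v$ show that $v(\theta)\lesssim1/\varrho(1/\theta)$.
\end{proof}

\section{Multipliers of Cauchy transforms}\label{Sec:mult}

A function $g\in H^\infty$ is a multiplier of $\K$ if and only if the Toeplitz operator with symbol $\overline g$ is bounded on $H^\infty$ \cite[Chapter~6]{CMR}. Subtracting this operator from the multiplication by $\overline g$, we see that an equivalent condition is the boundedness on $H^\infty$ of the Hankel operator
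$$
\Gamma_g(f)(z)=\sum_{m=0}^\infty\left(\sum_{k=0}^\infty\widehat g(m+k+1)\widehat f(k)\right)z^m.
$$
Denote its norm by $\|g\|_\Gamma$. This seminorm vanishes on constants and dominates $\|g-g(0)\|_{H^\infty}$. It is rotation invariant, because
\begin{equation}\label{rotG}
\Gamma_{g_\z}(f)(z)=\z\,\Gamma_g(f_\z)(\z z),\quad\z\in\T.
\end{equation}
Moreover, $\|z^m\|_\Gamma$ is the norm of $S_{m-1}$ on $H^\infty$, so $\|z^m\|_\Gamma\lesssim\log(m+1)$ for $m\ge1$.

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Suppose that such a test exists. The proof of Lemma~\ref{le:graph}, with $\|\cdot\|_\Gamma$ in place of $\|\cdot\|_T$, gives an $\ell^1(E)$-valued test $\widetilde\Phi$ with $\|g\|_{\widetilde\Phi}\asymp\|g\|_\Gamma$ for all polynomials $g$.

The proof of Proposition~\ref{pr:transfer} uses only two facts about $\|\cdot\|_T$. It is a rotation invariant seminorm, and there are functions $g^P_{\delta,\e}$, linear in $P$ and additive, which satisfy Lemma~\ref{le:symbols}. If we find such functions for $\|\cdot\|_\Gamma$, then the spaces $\K_n$ embed uniformly into $\ell^1(E)$, contrary to Lemma~\ref{le:Kn}.

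With the notation of Section~\ref{Sec:symbols}, replace \eqref{symbol} by
$$
g(z)=g^P_{\delta,\e}(z)=z\int_\delta^\e\frac{y\Psi'(y)}{1-(1-y)z}\,dy.
$$
Then $\widehat g(m)=\int_\delta^\e(1-y)^{m-1}y\Psi'(y)\,dy$ for $m\ge1$. Writing $\tau=1-z$, we obtain
$$
\Gamma_g(f)(z)=\int_\delta^\e\frac y{y+(1-y)\tau}\,f(1-y)\Psi'(y)\,dy.
$$
Since $y\le1/2$ and $\operatorname{Re}\tau>0$, the denominator has modulus at least $\max\{y,|\tau|/2\}$. So the fraction has modulus at most $2y/|\tau|$ for $y\le|\tau|$, and it differs from $1$ by at most $|\tau|/y$ for $y>|\tau|$. By \eqref{Psi},
$$
|\Gamma_g(f)(z)-I_{x(z)}(f)|\le3A,\quad z\in\D,\quad\|f\|_{H^\infty}\le1.
$$
This is the counterpart of \eqref{key}. Parts (i) and (ii) of Lemma~\ref{le:symbols} follow from it, \eqref{rotG} and Lemma~\ref{le:I} exactly as before.

Finally, $|\widehat g(m)|\le A(1-\delta)^m/m$ by \eqref{Psi}. Therefore
$$
\|g_\eta-g_{\eta'}\|_\Gamma\lesssim A|\eta-\eta'|\sum_{m=1}^\infty(1-\delta)^m\log(m+1)\lesssim A|\eta-\eta'|\,\frac{\log(1/\delta)}\delta,
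$$
and, for $N\ge\delta^{-2}$,
$$
\|g-S_Ng\|_\Gamma\lesssim A\sum_{m>N}(1-\delta)^m\le\frac{Ae^{-1/\delta}}\delta\le A.
$$
Thus (iii) and (iv) hold as well, with a suitable absolute constant $C_0$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Aleman and J. A. Cima, An integral operator on $H^p$ and Hardy's inequality, J. Anal. Math. 85 (2001), 157--176.

\bibitem{AS} A. Aleman and A. G. Siskakis, Integration operators on Bergman spaces, Indiana Univ. Math. J. 46 (1997), 337--356.

\bibitem{AJS} A. Anderson, M. Jovovic and W. Smith, Some integral operators acting on $H^\infty$, Integral Equations Operator Theory 80 (2014), 275--291.

\bibitem{BP} O. Blasco and A. Pe\l czy\'nski, Theorems of Hardy and Paley for vector-valued analytic functions and related classes of Banach spaces, Trans. Amer. Math. Soc. 323 (1991), 335--367.

\bibitem{Bou} J. Bourgain, Vector-valued Hausdorff--Young inequalities and applications, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988, 239--249.

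\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, The Cauchy Transform, Math. Surveys Monogr. 125, Amer. Math. Soc., 2006.

\bibitem{CPPR} M. D. Contreras, J. A. Pel\'aez, Ch. Pommerenke and J. R\"atty\"a, Integral operators mapping into the space of bounded analytic functions, J. Funct. Anal. 271 (2016), 2899--2943.

\bibitem{D} P. L. Duren, Theory of $H^p$ Spaces, Academic Press, 1970.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, Classical Banach Spaces II: Function Spaces, Springer, 1979.

\bibitem{PRW} J. A. Pel\'aez, J. R\"atty\"a and F. Wu, Integral operators induced by symbols with non-negative Maclaurin coefficients mapping into $H^\infty$, arXiv preprint, March 2021.

\bibitem{PRW2} J. A. Pel\'aez, J. R\"atty\"a and F. Wu, Volterra-type operators mapping weighted Dirichlet space into $H^\infty$, arXiv:2211.03351.

\bibitem{Pel} A. Pe\l czy\'nski, Banach Spaces of Analytic Functions and Absolutely Summing Operators, CBMS Regional Conf. Ser. in Math. 30, Amer. Math. Soc., 1977.

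\bibitem{Pom} Ch. Pommerenke, Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation, Comment. Math. Helv. 52 (1977), 591--602.

\bibitem{SSV} W. Smith, D. M. Stolyarov and A. Volberg, Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$, Adv. Math. 314 (2017), 185--202.

\end{thebibliography}

\end{document}
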